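\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Obstruction spaces and resolution graphs]{The obstruction space of a rational surface singularity is not determined by its resolution graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dimension of the obstruction space \(T^2\) of a rational complex surface singularity is not an invariant of the resolution graph. Equivalently, the correction term in the dimension formulas of Christophersen and Gustavsen is not topological. The examples are weighted homogeneous singularities with four arms. When the cross-ratio of the arms is \(2/3\), three logarithmic one-forms satisfy an additional relation, and this relation is dual to an additional class in \(T^2\). The Tjurina number, the codimension of the Artin component in \(T^1\), and the number of equations of the versal base jump at the same value. A logarithmic description of the correction term shows that such jumps can be added. For every \(N\), we obtain a rational graph of multiplicity \(11N+1\) on which \(\dim T^2\) takes at least \(N+1\) values.
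\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

We consider the dependence of the cotangent cohomology of a rational surface singularity on its analytic structure. For such a singularity \(V\), the space \(T^1_V\) is the Zariski tangent space of the base of the miniversal deformation, and \(T^2_V\) contains the obstructions. The resolution graph determines \(\dim T^i_V\) for every \(i\geq3\), by a theorem of Stevens~\cite{Stevens}. It determines \(\dim T^2_V\) when the fundamental cycle is reduced, by a theorem of de Jong and van Straten~\cite{dJvS}, and in several other classes. For an arbitrary rational singularity, Christophersen and Gustavsen~\cite{CG} express \(\dim T^2_V\) by multiplicities and a cohomological correction term. Their formula leaves open whether \(\dim T^2_V\) can always be computed from the graph.

We answer this question in the negative, even for weighted homogeneous singularities. For an infinite family of star-shaped graphs with four arms, we calculate one graded piece of \(T^2\) as the kernel of a \(2\times2\) matrix whose entries depend on the attachment points. The matrix is singular for exactly one cross-ratio. Semicontinuity in the remaining degrees then forces a jump of the total dimension. Joining copies of one such graph along a common curve gives graphs with arbitrarily many values of \(\dim T^2\).

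\subsection{Main results}

All singularities are complex. Let \(X\to V\) be the minimal resolution of a rational surface singularity. The Artin component of its miniversal base is smooth of dimension \(h^1(X,\Theta_X)\). Its codimension in the Zariski tangent space is
\[
\kappa(V)=\dim T^1_V-h^1(X,\Theta_X).
\]
Let \(r(V)\) be the minimal number of equations of the miniversal base inside \(T^1_V\).

An arm of a star-shaped graph with self-intersections \(-b_1,\ldots,-b_l\), starting next to the central curve, is denoted by \([b_1,\ldots,b_l]\). Here every \(b_j\geq2\). The same symbol denotes the number defined by \([b_l]=b_l\) and \([b_1,\ldots,b_l]=b_1-1/[b_2,\ldots,b_l]\). We attach to the arm the number
\[
\beta=1-\frac1{[b_1,\ldots,b_l]}.
\]
Each rational number between zero and one comes from exactly one arm. For four distinct points of \(\mathbb{P}^1\), we use the cross-ratio
\[
\lambda=\frac{(p_3-p_1)(p_4-p_2)}{(p_3-p_2)(p_4-p_1)}.
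\]

\begin{maintheorem}[Weighted homogeneous examples]\label{thm:jump}
Let \(\Gamma\) be a star-shaped graph of rational curves with central weight \(-3\) and four arms satisfying
\begin{equation}\label{eq:range}
\frac12<\beta_1<\frac59,\qquad
\frac13\leq\beta_2<\frac38,\qquad
\frac15\leq\beta_3<\frac29,\qquad
\frac18\leq\beta_4<\frac17.
\end{equation}
Let \(V_\lambda\) be the weighted homogeneous singularity with graph \(\Gamma\) whose arms are attached at points with cross-ratio \(\lambda\). Then \(V_\lambda\) is rational. For every \(\lambda\neq2/3\) sufficiently close to \(2/3\), one has
\[
\begin{aligned}
\dim T^2_{V_{2/3}}&>\dim T^2_{V_\lambda},&\qquad
\dim T^1_{V_{2/3}}&>\dim T^1_{V_\lambda},\\
\kappa(V_{2/3})&>\kappa(V_\lambda),&
r(V_{2/3})&>r(V_\lambda).
\end{aligned}
\]
In particular, the correction term of Christophersen and Gustavsen is not a function of the resolution graph.
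\end{maintheorem}

One graph satisfying these conditions is the star \(\Gamma_1\) with central weight \(-3\) and arms
\[
[3,2,2,2,3],\qquad[2,2],\qquad[2,2,2,2],\qquad[2,2,2,2,2,2,2].
\]
It has \((\beta_1,\ldots,\beta_4)=(11/20,1/3,1/5,1/8)\). Let \(F\) be the end vertex of its first arm. For \(N\geq1\), define \(\Gamma_N\) by taking \(N\) copies of \(\Gamma_1\), identifying their vertices \(F\), and giving the common vertex the weight \(-(2N+1)\).

\begin{maintheorem}[Arbitrarily many values]\label{thm:many}
The graph \(\Gamma_N\) is rational of multiplicity \(11N+1\). Let \(V_{\lambda_1},\ldots,V_{\lambda_N}\) be weighted homogeneous singularities with graph \(\Gamma_1\). There is a singularity \(W\) with graph \(\Gamma_N\) such that
\begin{equation}\label{eq:additive}
\dim T^2_W=11N(11N-2)+\sum_{j=1}^N\left(\dim T^2_{V_{\lambda_j}}-99\right).
\end{equation}
Consequently, each of \(\dim T^2\) and \(\kappa\) takes at least \(N+1\) values on the singularities with graph \(\Gamma_N\).
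\end{maintheorem}

\begin{remark*}
The number \(h^1(X,\Theta_X)\) includes the equisingular moduli, and it is known to vary with the analytic structure. For this reason \(\kappa(V)\) is the part of \(\dim T^1_V\) for which one could expect a formula in terms of the graph.
\end{remark*}

\subsection{The calculation with logarithmic forms}

Write \(d\geq3\) for the multiplicity of \(V\). Behnke and Kn\"orrer~\cite{BK} prove \(\kappa(V)=d-3\) for a class of rational singularities, and Behnke and Christophersen~\cite{BC} prove \(\dim T^2_V=(d-1)(d-3)\) for quotient singularities. When the fundamental cycle is reduced, de Jong and van Straten~\cite[Theorem~3.16]{dJvS} show that these expressions must be summed over the infinitely near points of multiplicity at least three. De Jong~\cite{dJ} obtains the same sums for determinantal singularities. In general each of these points also contributes its correction term; see Theorem~\ref{fnd:formulas}. Gustavsen~\cite{Gustavsen} computes this term from the graph for a class in which the fundamental cycle is reduced on every curve of self-intersection at most \(-3\). Dependence on moduli is known for finer properties of the base space, such as the existence of certain smoothing components; see de Jong and van Straten~\cite[Section~6]{dJvSsandwiched}.

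We work with the dual of \(T^2\). Let \(R\) be the graded ring of a weighted homogeneous singularity, with module of K\"ahler differentials \(\Omega_R\) and canonical module \(\omega_R\). Local duality identifies the dual of \(T^2_R\) with the torsion of \(\Omega_R\otimes\omega_R\). This is the counterpart of the description of the dual of \(T^1\) used by Behnke and Kn\"orrer~\cite{BK}.

Under \eqref{eq:range}, the homogeneous functions of positive degree less than ten are, up to scalars, three functions \(f_6,f_8,f_9\). A torsion element of degree ten is a relation among
\[
\frac{df_6}{f_6},\qquad\frac{df_8}{f_8},\qquad\frac{df_9}{f_9}
\]
whose coefficients are polynomials of degree at most two on the central curve, each with one prescribed zero. The residues of these forms are determined by the graph. The existence of the relation depends also on the position of their poles.

\subsection{Outline of the proof}

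Section~\ref{sec:foundations} states the blow-up formulas and proves the duality and semicontinuity statements. Section~\ref{sec:stars} calculates the torsion in degree ten and deduces Theorem~\ref{thm:jump}. Section~\ref{sec:gluing} expresses the correction term by a sheaf that depends only on the first blow-up and its exceptional divisor. For the graph \(\Gamma_N\), this sheaf is supported on \(N\) disjoint curves, and Theorem~\ref{thm:many} follows.

\section{Cotangent cohomology and torsion differentials}\label{sec:foundations}

An isolated singularity has an algebraic representative, and its spaces \(T^i\), for \(i\geq1\), can be computed either algebraically or analytically. We use both descriptions. For a graded ring they inherit a grading.

\subsection{The blow-up formulas}

Let \(V\) be a rational surface singularity with local ring \((A,\mathfrak{m})\), fundamental cycle \(Z\), and multiplicity \(d=-Z^2\). Let \(\widehat{V}\to V\) be the blow-up of \(\mathfrak{m}\), and let \(C\) be the Cartier divisor defined by \(\mathfrak{m}\mathcal{O}_{\widehat{V}}\). By Tjurina~\cite{Tjurina}, the surface \(\widehat{V}\) is normal and is obtained from the minimal resolution by contracting the components \(E_v\) with \(Z\cdot E_v=0\). The pullback of \(C\) is \(Z\). Hence the graph of \(V\) determines the graphs and multiplicities of all its infinitely near singular points.

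Write \(A=P/I\), where \(P\) is regular of dimension equal to the embedding dimension of \(A\). Define a sheaf on \(\widehat{V}\) and an integer by
\begin{equation}\label{fnd:correction}
\mathcal{F}^1=\operatorname{coker}\left(\Der(P,\mathcal{O}_{\widehat{V}})\to\Hom_P(I,\mathcal{O}_{\widehat{V}})\right),
\qquad
c(V)=h^1(\widehat{V},\mathfrak{m}\mathcal{F}^1).
\end{equation}
The integer \(c(V)\) is the \emph{correction term}.

\begin{theorem}[{Christophersen--Gustavsen~\cite[Section~3]{CG}, Stevens~\cite[Sections~3--4]{Stevens}}]\label{fnd:formulas}
If \(d\geq3\), then
\begin{equation}\label{fnd:one-step}
\dim T^2_V=(d-1)(d-3)+\sum_{p\in\widehat{V}}\dim T^2_{(\widehat{V},p)}+c(V).
\end{equation}
Let \(V_\nu\) run over the infinitely near singularities of multiplicity \(d_\nu\geq3\), including \(V\). Then
\[
\begin{aligned}
\kappa(V)&=\sum_\nu(d_\nu-3)+\sum_\nu c(V_\nu),\\
\dim T^2_V&=\sum_\nu(d_\nu-1)(d_\nu-3)+\sum_\nu c(V_\nu),\\
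\dim T^3_V&=\frac12\sum_\nu(d_\nu-1)(d_\nu-2)(d_\nu-3).
\end{aligned}
\]
\end{theorem}

Thus \(\dim T^3_V\) and \(\dim T^2_V-\kappa(V)\) depend only on the graph. Moreover, \(\dim T^2\) is a function of the graph for all rational singularities if and only if \(c\) is one for all those of multiplicity at least three.

\subsection{The dual of the obstruction space}

The next lemma is a standard application of local duality. We include the proof because the grading is needed.

\begin{lemma}\label{fnd:duality}
Let \(R=\bigoplus_{a\geq0}R_a\) be a finitely generated normal graded domain of dimension two, with \(R_0=\mathbb{C}\). Let \(\omega_R\) be its graded canonical module. Then \((T^2_R)_{-k}\) is dual to the degree-\(k\) part of the torsion submodule of \(\Omega_R\otimes_R\omega_R\).
\end{lemma}

\begin{proof}
Represent the cotangent complex of \(R\) by a complex \(L\) of finitely generated graded free modules in nonnegative homological degrees. Since \(\Hom_R(\omega_R,\omega_R)=R\) and \(\Ext^p_R(\omega_R,\omega_R)=0\) for \(p>0\), the complex \(\Hom_R(L,R)\) computes \(\operatorname{RHom}_R(L\otimes\omega_R,\omega_R)\). We obtain a graded spectral sequence
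\[
E_2^{p,q}=\Ext^p_R\left(H_q(L\otimes\omega_R),\omega_R\right)\Longrightarrow T^{p+q}_R.
\]
The surface \(\Spec R\) is smooth outside its vertex. Therefore \(H_q(L\otimes\omega_R)\) has finite length for \(q\geq1\). As \(\omega_R\) has depth two, \(E_2^{p,q}=0\) for \(q\geq1\) and \(p\leq1\). It follows that
\[
T^2_R\simeq\Ext^2_R(\Omega_R\otimes\omega_R,\omega_R).
\]
By graded local duality, the right side is the graded dual of \(H^0_{\mathfrak{m}}(\Omega_R\otimes\omega_R)\), where \(\mathfrak{m}\) is the ideal of the vertex. This module is the whole torsion submodule, because \(\Omega_R\otimes\omega_R\) is locally free outside the vertex.
\end{proof}

\subsection{One-parameter families}

We use a graded form of the exact sequence that appears in Greuel and Looijenga~\cite{GL} and Behnke and Christophersen~\cite{BC}. For a module \(M\) and an element \(s\), write \(M[s]\) for the kernel of multiplication by \(s\).

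\begin{lemma}\label{fnd:family}
Let \(S\) be the coordinate ring of a nonempty Zariski open subset of \(\mathbb{A}^1\). Let \(\mathcal{R}=\bigoplus_{a\geq0}\mathcal{R}_a\) be a flat finitely generated graded \(S\)-algebra, with \(\mathcal{R}_0=S\), whose closed fibers are normal surfaces. For \(i\geq1\), the module \(\mathsf{T}^i=T^i(\mathcal{R}/S;\mathcal{R})\) is finitely generated over \(S\). If \(s\) generates a maximal ideal of \(S\) and \(R=\mathcal{R}/s\mathcal{R}\), there is a graded exact sequence
\begin{equation}\label{fnd:family-sequence}
0\to\mathsf{T}^i/s\mathsf{T}^i\to T^i_R\to\mathsf{T}^{i+1}[s]\to0.
\end{equation}
In every degree \(k\),
\begin{equation}\label{fnd:family-dimension}
\dim(T^i_R)_k=\rank_S\mathsf{T}^i_k+\dim\mathsf{T}^i_k[s]+\dim\mathsf{T}^{i+1}_k[s].
\end{equation}
For fixed \(i\), the last two terms vanish for all \(k\) outside finitely many fibers.
\end{lemma}

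\begin{proof}
The family is smooth outside the section of vertices. Hence \(\mathsf{T}^i\) is a finitely generated \(\mathcal{R}\)-module supported on this section, and so is finitely generated over \(S\). Flatness gives the exact sequence \(0\to\mathcal{R}\xrightarrow{s}\mathcal{R}\to R\to0\) and the base change isomorphism \(T^i(\mathcal{R}/S;R)\simeq T^i_R\). The associated long exact sequence gives \eqref{fnd:family-sequence}. The remaining assertions follow from the structure of finitely generated modules over the principal ideal domain \(S\).
\end{proof}

\section{Graphs with four arms}\label{sec:stars}

Throughout this section, \(\Gamma\) is a graph as in Theorem~\ref{thm:jump}. Choose a coordinate \(t\) on the central curve for which the four attachment points \(p_i\) are finite, and put
\[
\ell_i=t-p_i,\qquad D=\sum_{i=1}^4\beta_i[p_i]-[\infty].
\]
The degree of \(D\) is positive by \eqref{eq:range}, and \(\deg\lceil D\rceil=3\).

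\subsection{Functions and the canonical module}

For \(a\geq0\), set
\[
u_i(a)=\lfloor a\beta_i\rfloor,\qquad q_a=\deg\lfloor aD\rfloor=\sum_{i=1}^4u_i(a)-a.
\]
By Pinkham~\cite{Pinkham}, the graded ring of \(V_\lambda\) is \(R=\bigoplus_{a\geq0}H^0(\mathbb{P}^1,\lfloor aD\rfloor)y^a\), and its geometric genus is \(\sum_{a\geq0}h^1(\mathbb{P}^1,\lfloor aD\rfloor)\). Explicitly,
\begin{equation}\label{star:ring}
R_a=\left\{\frac{g(t)\,y^a}{\prod_i\ell_i^{u_i(a)}}: g\in\mathbb{C}[t],\ \deg g\leq q_a\right\}\subset\mathbb{C}(t,y).
\end{equation}
Let \(n_i\) be the denominator of \(\beta_i\), and put \(D'=\sum_i(1-1/n_i)[p_i]\). By Watanabe~\cite{Watanabe}, the graded canonical module is
\[
\omega=\bigoplus_{c\in\mathbb{Z}}H^0\left(\mathbb{P}^1,K_{\mathbb{P}^1}+\lfloor D'+cD\rfloor\right)y^c.
\]
Since \(\lfloor c\beta_i+1-1/n_i\rfloor=\lceil c\beta_i\rceil\), this gives
\begin{equation}\label{star:canonical}
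\omega_c=\left\{\frac{g(t)\,y^c\,dt}{\prod_i\ell_i^{\lceil c\beta_i\rceil}}: g\in\mathbb{C}[t],\ \deg g\leq\sum_{i=1}^4\lceil c\beta_i\rceil-c-2\right\}.
\end{equation}
In both formulas the space is zero if the bound on \(\deg g\) is negative.

\begin{lemma}\label{star:rational}
One has \(q_a\geq u_4(a)-1\geq-1\) for every \(a\geq0\). Consequently, \(V_\lambda\) is rational and \(\omega_c=0\) for \(c\leq0\).
\end{lemma}

\begin{proof}
The lower bounds in \eqref{eq:range} give
\[
q_a-u_4(a)\geq\left\lfloor\frac a2\right\rfloor+\left\lfloor\frac a3\right\rfloor+\left\lfloor\frac a5\right\rfloor-a
\geq\frac{a-1}2+\frac{a-2}3+\frac{a-4}5-a=\frac{a-59}{30}>-2.
\]
The left side is an integer, so it is at least \(-1\). Hence the geometric genus is zero. For \(c\leq0\), the bound in \eqref{star:canonical} equals \(-q_{-c}-2\), which is negative.
\end{proof}

\begin{lemma}\label{star:low-degrees}
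For \(1\leq a\leq9\), the space \(R_a\) is zero unless \(a\in\{6,8,9\}\). In these degrees it is spanned by
\[
f_6=\frac{y^6}{\ell_1^3\ell_2^2\ell_3},\qquad
f_8=\frac{y^8}{\ell_1^4\ell_2^2\ell_3\ell_4},\qquad
f_9=\frac{y^9}{\ell_1^4\ell_2^3\ell_3\ell_4}.
\]
Let \(\Pi\) be the space of polynomials in \(t\) of degree at most one, and put \(\sigma=dt/(\ell_1\ell_2\ell_3\ell_4)\). Then
\[
\omega_1=\Pi\,y\sigma,\qquad
\omega_2=\Pi\,\frac{y^2\sigma}{\ell_1},\qquad
\omega_4=\Pi\,\frac{y^4\sigma}{\ell_1^2\ell_2}.
\]
\end{lemma}

\begin{proof}
The inequalities \eqref{eq:range} determine the following values.
\begin{equation}\label{star:table}
\begin{array}{c|rrrrrrrrr}
a&1&2&3&4&5&6&7&8&9\\ \hline
u_1(a)&0&1&1&2&2&3&3&4&4\\
u_2(a)&0&0&1&1&1&2&2&2&3\\
u_3(a)&0&0&0&0&1&1&1&1&1\\
u_4(a)&0&0&0&0&0&0&0&1&1\\ \hline
q_a&-1&-1&-1&-1&-1&0&-1&0&0
\end{array}
\end{equation}
The first assertions follow from \eqref{star:ring}. For \(c=1,2,4\), the vectors \((\lceil c\beta_i\rceil)_i\) are
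\[
(1,1,1,1),\qquad(2,1,1,1),\qquad(3,2,1,1).
\]
Here we use the strict inequality \(\beta_1>1/2\). In each case the bound in \eqref{star:canonical} is one.
\end{proof}

\subsection{The relation in degree ten}

Degree ten is below the degree of every defining relation of \(\Omega_R\otimes\omega\). The torsion in this degree can therefore be found without knowing the equations of \(V_\lambda\).

\begin{proposition}\label{star:degree-ten}
For every cross-ratio \(\lambda\),
\[
\dim(T^2_R)_{-10}=\begin{cases}1,&\lambda=2/3,\\0,&\lambda\neq2/3.\end{cases}
\]
\end{proposition}

\begin{proof}
We first describe the degree-ten part of \(\Omega_R\otimes\omega\), and then solve the equations for its torsion.

\emph{The tensor product.} The module \(\Omega_R\) is spanned by the elements \(h\,df\), with \(f,h\) homogeneous and \(\deg f>0\). If \(\deg h>0\), such an element has degree at least twelve. Hence the part of \(\Omega_R\) of degree at most nine has the basis \(df_6,df_8,df_9\). The module \(\Omega_R\otimes_R\omega\) is the quotient of \(\Omega_R\otimes_{\mathbb{C}}\omega\) by the span of the elements \(h\xi\otimes\eta-\xi\otimes h\eta\), with homogeneous factors and \(\deg h>0\). By Lemmas~\ref{star:rational} and~\ref{star:low-degrees}, these elements have degree at least \(6+6+1=13\). Therefore
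\[
(\Omega_R\otimes_R\omega)_{10}
=(df_6\otimes\omega_4)\oplus(df_8\otimes\omega_2)\oplus(df_9\otimes\omega_1).
\]
Each element of this space has a unique expression
\[
\rho=df_6\otimes\frac{g_6y^4\sigma}{\ell_1^2\ell_2}+df_8\otimes\frac{g_8y^2\sigma}{\ell_1}+df_9\otimes g_9y\sigma,
\qquad g_6,g_8,g_9\in\Pi.
\]
Put
\[
\theta_a=\frac{df_a}{f_a}=a\,\frac{dy}y-\sum_{i=1}^4u_i(a)\frac{dt}{\ell_i}\qquad(a=6,8,9).
\]
Over the fraction field \(\mathbb{C}(t,y)\), the element \(\rho\) becomes
\[
\left(\ell_4g_6\,\theta_6+\ell_2g_8\,\theta_8+\ell_1g_9\,\theta_9\right)\otimes\frac{y^{10}\sigma}{\ell_1^5\ell_2^3\ell_3\ell_4}.
\]
Thus \(\rho\) is torsion exactly when the form in parentheses is zero. Write \(h_6=\ell_4g_6\), \(h_8=\ell_2g_8\), and \(h_9=\ell_1g_9\). The coefficients of \(dy/y\) and \(dt\) give the equations
\begin{gather}
6h_6+8h_8+9h_9=0,\label{star:normal}\\
\frac{3h_6+4h_8+4h_9}{\ell_1}+\frac{2h_6+2h_8+3h_9}{\ell_2}+\frac{h_6+h_8+h_9}{\ell_3}+\frac{h_8+h_9}{\ell_4}=0.\label{star:tangent}
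\end{gather}

\emph{The solutions.} Write \(g_8=3G\) and \(g_9=2H\), with \(G,H\in\Pi\). Equation~\eqref{star:normal} says that
\[
\ell_4g_6=-(4\ell_2G+3\ell_1H).
\]
It has a solution \(g_6\in\Pi\), necessarily unique, if and only if \(4\ell_2G+3\ell_1H\) vanishes at \(p_4\). Substitution turns \eqref{star:tangent} into
\begin{equation}\label{star:reduced}
-H-2G-\frac{\ell_2G+\ell_1H}{\ell_3}+\frac{3\ell_2G+2\ell_1H}{\ell_4}=0.
\end{equation}
The residue at \(p_4\) shows that \(3\ell_2G+2\ell_1H\) also vanishes there. The two conditions at \(p_4\) are independent, and give \(G(p_4)=H(p_4)=0\). Hence \(G=\alpha\ell_4\) and \(H=\gamma\ell_4\) for constants \(\alpha,\gamma\).

The residue of \eqref{star:reduced} at \(p_3\) now vanishes if and only if \(\alpha\ell_2+\gamma\ell_1\) vanishes at \(p_3\). In that case \(\alpha\ell_2+\gamma\ell_1=(\alpha+\gamma)\ell_3\), and \eqref{star:reduced} becomes
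\[
3\alpha\ell_2+2\gamma\ell_1=(3\alpha+2\gamma)\ell_4.
\]
Both sides have the same coefficient of \(t\), so this holds if and only if the left side vanishes at \(p_4\). We have identified the torsion in degree ten with the solution space of
\[
\begin{pmatrix}p_3-p_2&p_3-p_1\\3(p_4-p_2)&2(p_4-p_1)\end{pmatrix}
\begin{pmatrix}\alpha\\\gamma\end{pmatrix}=0.
\]
The matrix is nonzero, and its determinant is \((p_3-p_2)(p_4-p_1)(2-3\lambda)\). Lemma~\ref{fnd:duality} completes the proof.
\end{proof}

\begin{example}\label{star:explicit}
The points \((p_1,p_2,p_3,p_4)=(1,0,-3,-1)\) have cross-ratio \(2/3\). After removal of the common factor \(\ell_4\), the relation is
\[
(7t+9)\,\theta_6-12t\,\theta_8+6(t-1)\,\theta_9=0.
\]
It can be checked directly. The coefficient of \(dy/y\) is \(6(7t+9)-96t+54(t-1)=0\), and the four fractions in \eqref{star:tangent}, formed with these coefficients, are \(-3,8,1,-6\).
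\end{example}

\subsection{The jump of the base space}

We now vary the fourth attachment point. Lemma~\ref{fnd:family} shows that no other degree can compensate for the class found above. The comparison of the numbers of equations follows the argument of Stevens~\cite[Section~4]{Stevens}.

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Rationality is Lemma~\ref{star:rational}. Take
\[
(p_1,p_2,p_3,p_4)=(1,0,-3,s-1),
\]
and let \(S\) be the localization of \(\mathbb{C}[s]\) at \((s-2)(s-1)(s+2)\). The cross-ratio is a local coordinate at \(s=0\), where its value is \(2/3\).

Allowing \(g\in S[t]\) in \eqref{star:ring} defines a graded \(S\)-algebra \(\mathcal{R}\). Its graded pieces are free, and its closed fibers are the rings of the singularities \(V_\lambda\). To see that it is finitely generated, let \(n\) be a common denominator of the \(\beta_i\). Then \(u_i(a+n)=u_i(a)+u_i(n)\). Thus \(\mathcal{R}_a\otimes_S\mathcal{R}_n\to\mathcal{R}_{a+n}\) is the multiplication of polynomials of degrees at most \(q_a\) and \(q_n\). It is surjective for \(a\geq8\), since \(q_n>0\) and \(q_a\geq0\) by Lemma~\ref{star:rational}.

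Apply Lemma~\ref{fnd:family}. For \(\lambda\neq2/3\) close to \(2/3\), and \(i=1,2,3\), one has \(\dim(T^i_{V_\lambda})_k=\rank\mathsf{T}^i_k\) in all degrees. At \(\lambda=2/3\), every graded dimension is at least this rank. For \(i=2\) and \(k=-10\), the inequality is strict by Proposition~\ref{star:degree-ten}. Summation gives
\[
\dim T^2_{V_{2/3}}>\dim T^2_{V_\lambda}.
\]
Theorem~\ref{fnd:formulas} gives the inequality for \(\kappa\) and the assertion about the correction term.

The same theorem shows that \(\dim T^3\) is constant in the family. Hence \(\mathsf{T}^3[s]=0\) by \eqref{fnd:family-dimension}. The jump of \(\dim T^2\) therefore forces
\begin{equation}\label{star:torsion}
\mathsf{T}^2[s]\neq0.
\end{equation}
Formula~\eqref{fnd:family-dimension} with \(i=1\) gives the inequality for \(\dim T^1\).

It remains to compare the numbers of equations. Put \(V=V_{2/3}\) and \(r=r(V)\). Let \(B\subset T^1_V\) be the miniversal base, with equations \(\Phi=(\Phi_1,\ldots,\Phi_r)\). Our family is induced by a map \(b\colon(\mathbb{C},0)\to(B,0)\). Suppose that the Jacobian matrix of \(\Phi\) vanishes identically along \(b\). For every \(v\in T^1_V\), the expression \(b(s)+\varepsilon v\), where \(\varepsilon^2=0\), then satisfies the equations of \(B\). It induces a first-order deformation of the family whose restriction to \(s=0\) has class \(v\). Thus \(\mathsf{T}^1/s\mathsf{T}^1\to T^1_V\) is surjective. This contradicts \eqref{fnd:family-sequence} and \eqref{star:torsion}.

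Consequently, for small \(s\neq0\), some \(\Phi_j\) has nonzero differential at \(b(s)\). The germ \((B,b(s))\) is then defined by \(r-1\) equations in a smooth germ. By openness of versality, as in Flenner~\cite{Flenner}, it is the product of the miniversal base of \(V_\lambda\) and a smooth germ. The number of equations in a minimal embedding is unchanged by a smooth factor, and does not exceed the number in any other smooth embedding. Hence \(r(V_\lambda)\leq r-1\).
\end{proof}

\section{Graphs with several nodes}\label{sec:gluing}

For \(N\geq2\), the graph \(\Gamma_N\) is not star-shaped, and no grading is available. We compare its realizations with those of \(\Gamma_1\) on the first blow-up.

\subsection{A logarithmic description of the correction term}

Let \(Y\) be a normal surface and \(C\) an effective Cartier divisor, which need not be reduced. For a local equation \(x\) of \(C\), put
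\[
\Omega_Y\langle C\rangle=\left(\Omega_Y\oplus\mathcal{O}_Y\,\delta_x\right)\big/\mathcal{O}_Y\,(dx-x\delta_x).
\]
These local modules are glued by the rule \(\delta_{ux}=\delta_x+du/u\) for a unit \(u\). Define
\[
\mathcal{T}_{Y,C}=\mathcal{E}xt^1\left(\Omega_Y\langle C\rangle,\mathcal{O}_Y(C)\right).
\]
This coherent sheaf is compatible with restriction to open subsets and with isomorphisms of pairs. It vanishes at a smooth point of \(Y\) where \(C\) is smooth or empty, because \(\Omega_Y\langle C\rangle\) is free there.

The following proposition is an intrinsic form of the chart calculation of Christophersen and Gustavsen~\cite[Section~3.1]{CG}. For almost reduced fundamental cycles, a decomposition of \(c(V)\) into local contributions is used by Gustavsen~\cite{Gustavsen}.

\begin{proposition}\label{glu:local}
Let \(V\) be a rational surface singularity of multiplicity at least three. Then \(\mathfrak{m}\mathcal{F}^1\simeq\mathcal{T}_{\widehat{V},C}\). In particular,
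\[
c(V)=h^1(\widehat{V},\mathcal{T}_{\widehat{V},C}).
\]
\end{proposition}

\begin{proof}
Use the notation of \eqref{fnd:correction}. Let \(M\) be the blow-up of the closed point of \(\Spec P\), with exceptional divisor \(H\). Then \(\widehat{V}\subset M\) and \(C=H|_{\widehat{V}}\). Let \(\mathcal{J}\) be the ideal sheaf of \(\widehat{V}\), and let \(\mathcal{N}\) be its normal sheaf. Denote by \(\mathcal{D}\subset\mathcal{N}\) the image of \(\Theta_M(-\log H)|_{\widehat{V}}\). If \(K\) is the function field of \(V\), we regard \(\mathcal{N}\), \(\mathcal{D}\), and their twists by multiples of \(C\) as subsheaves of the constant sheaf \(\Hom_P(I,K)\).

Choose parameters \(x,x_1,\ldots,x_m\) of \(P\), and consider the chart of \(M\) with coordinates \(x\) and \(t_i=x_i/x\). By Wahl~\cite{Wahl}, the ideal \(I\) has generators \(\varphi_j\) of order two whose initial forms generate the ideal of the tangent cone. Therefore the functions \(\varphi_j/x^2\) generate \(\mathcal{J}\) on this chart. An element \(\psi\in\Hom_P(I,K)\) belongs to \(\mathcal{N}\) exactly when all \(\psi(\varphi_j)/x^2\) are regular. It belongs to \(\Hom_P(I,\mathcal{O}_{\widehat{V}})\) exactly when all \(\psi(\varphi_j)\) are regular. Hence
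\[
\Hom_P(I,\mathcal{O}_{\widehat{V}})=\mathcal{N}(2C).
\]
In the same chart, the coordinate vector fields of \(\Spec P\) are
\[
\frac1x\Bigl(x\partial_x-\sum_it_i\partial_{t_i}\Bigr),\qquad
\frac1x\partial_{t_1},\quad\ldots,\quad\frac1x\partial_{t_m}.
\]
They form a basis of \(x^{-1}\Theta_M(-\log H)\). Thus the image of \(\Der(P,\mathcal{O}_{\widehat{V}})\) is \(\mathcal{D}(C)\), and
\[
\mathcal{F}^1=\mathcal{N}(2C)/\mathcal{D}(C),\qquad
\mathfrak{m}\mathcal{F}^1=\mathcal{N}(C)/\mathcal{D}(C).
\]

Since \(\Omega_M\langle H\rangle=\Omega_M(\log H)\), the conormal sequence gives an exact sequence
\[
\mathcal{J}/\mathcal{J}^2\to\Omega_M(\log H)|_{\widehat{V}}\to\Omega_{\widehat{V}}\langle C\rangle\to0.
\]
Its middle term is locally free. The first map is generically injective, so its kernel is torsion and the dual of its image is \(\mathcal{N}\). Applying \(\mathcal{H}om(-,\mathcal{O}_{\widehat{V}}(C))\) therefore identifies \(\mathcal{T}_{\widehat{V},C}\) with \(\mathcal{N}(C)/\mathcal{D}(C)\).
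\end{proof}

The sheaf \(\mathcal{T}_{\widehat{V},C}\) is supported on the projective curve \(C\). By GAGA, its cohomology may be computed on an analytic neighborhood of its support.

\subsection{The fundamental cycle}

Let \(Z_1\) be the cycle on \(\Gamma_1\) with central coefficient \(6\) and the following coefficients on the arms.
\begin{equation}\label{glu:cycle}
\begin{array}{l|l|l}
\text{arm}&\text{coefficients}&\text{intersection numbers }Z_1\cdot E_v\\ \hline
{[3,2,2,2,3]}&3,3,3,2,1&0,0,-1,0,-1\\
{[2,2]}&4,2&0,0\\
{[2,2,2,2]}&5,4,3,2&0,0,0,-1\\
{[2,2,2,2,2,2,2]}&6,6,5,4,3,2,1&0,-1,0,0,0,0,0
\end{array}
\end{equation}
Its intersection with the central curve is \(-18+3+4+5+6=0\). Let \(Z_N\) be the cycle on \(\Gamma_N\) with these coefficients on every copy. In particular, the coefficient of \(F\) is one.

\begin{lemma}\label{glu:fundamental}
The graph \(\Gamma_N\) is negative definite and rational, with fundamental cycle \(Z_N\). One has \(Z_N\cdot F=-1\) and \(-Z_N^2=11N+1\).
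\end{lemma}

\begin{proof}
We have \(Z_N\cdot F=2N-(2N+1)=-1\), and the other intersection numbers are those of \(Z_1\). Thus \(Z_N\) has full support, all its intersection numbers are nonpositive, and one is negative. Since the graph is connected, it is negative definite, and its fundamental cycle \(Y\) satisfies \(Y\leq Z_N\).

Suppose first that \(N=1\), and let \(a\geq1\) be the central coefficient of \(Y\). Along an arm \([b_1,\ldots,b_l]\), write \(y_0=a,y_1,\ldots,y_l\) for its coefficients and put \(y_{l+1}=0\). The inequalities \(b_jy_j\geq y_{j-1}+y_{j+1}\) give, by descending induction,
\begin{equation}\label{glu:ceiling}
y_j\geq\left\lceil\frac{y_{j-1}}{[b_j,\ldots,b_l]}\right\rceil.
\end{equation}
On the \(i\)-th arm this yields \(y_1\geq a-u_i(a)\). The inequality at the central curve gives \(3a\geq4a-\sum_iu_i(a)\), that is, \(q_a\geq0\). Hence \(a\geq6\) by \eqref{star:table}. On the first arm, the successive denominators in \eqref{glu:ceiling} are \(20/9,\ 9/7,\ 7/5,\ 5/3,\ 3\). For a chain of \(m\) curves of self-intersection \(-2\), the denominator is \((m+1)/m\). Starting from \(y_0=6\), the resulting lower bounds are precisely the coefficients in \eqref{glu:cycle}. Thus \(Y=Z_1\).

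For arbitrary \(N\), the inequality \(Y\leq Z_N\) shows that \(F\) has coefficient one in \(Y\), and that each neighbor of \(F\) has coefficient at most two. The coefficients of \(Y\) on any one copy therefore define a positive cycle on \(\Gamma_1\) with nonpositive intersection numbers, also at the vertex \(F\) of weight \(-3\). This cycle is at least \(Z_1\). Hence \(Y=Z_N\).

Finally, \eqref{glu:cycle} and adjunction give
\[
-Z_N^2=N(3+2+6)+1=11N+1,\qquad
K\cdot Z_N=N(6+3)+(2N-1)=11N-1.
\]
Thus \(Z_N\) has arithmetic genus zero, and \(\Gamma_N\) is rational by Artin~\cite[Theorem~3]{Artin}.
\end{proof}

\subsection{Gluing the resolutions}

Let \(X_j\) be the minimal resolution of the singularity \(V_{\lambda_j}\) in Theorem~\ref{thm:many}. Let \(F_j\subset X_j\) be the curve corresponding to \(F\), and let \(A_j\) be the union of the other exceptional curves. We join these surfaces by plumbing, as in Laufer~\cite{Laufer}.

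\begin{lemma}\label{glu:plumbing}
There is a singularity \(W\) with graph \(\Gamma_N\) whose minimal resolution contains, for each \(j\), an open neighborhood \(U_j\) of \(A_j\) in \(X_j\). The sets \(U_j\) are disjoint, the exceptional divisor is \(F\cup A_1\cup\cdots\cup A_N\), and \(F\cap U_j=F_j\cap U_j\).
\end{lemma}

\begin{proof}
Let \(F\) be the zero section of the total space \(L\) of \(\mathcal{O}_{\mathbb{P}^1}(-2N-1)\). Choose \(N\) disjoint closed coordinate bidiscs \(|v|,|w|\leq2\) in \(L\), each meeting \(F\) in \(w=0\). At the point \(A_j\cap F_j\), choose such a bidisc in \(X_j\), meeting \(F_j\) in \(w=0\) and \(A_j\) in \(v=0\).

Remove from \(L\) the subset \(1\leq|w|\leq2\) of each bidisc. Remove from \(X_j\) the subset \(1\leq|v|\leq2\) of its bidisc and the part of \(F_j\) outside that bidisc. This leaves open neighborhoods \(U\) of \(F\) and \(U_j\) of \(A_j\). Identify the open unit bidisc in \(U_j\) with the \(j\)-th open unit bidisc in \(U\), using the coordinates \((v,w)\).

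The boundary of the common part lies in \(|v|=1,\ |w|<1\) in \(U\), and in \(|v|<1,\ |w|=1\) in \(U_j\). Hence the graph of the identification is closed, and the resulting surface is Hausdorff. Its divisor \(F\cup\bigcup_jA_j\) has graph \(\Gamma_N\). By Lemma~\ref{glu:fundamental} and Grauert~\cite{Grauert}, it contracts to a normal singularity \(W\). All weights are at most \(-2\), so the resolution is minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
The first assertion is Lemma~\ref{glu:fundamental}. Take \(W\) from Lemma~\ref{glu:plumbing}. The blow-up \(\widehat{W}\) is obtained by contracting the curves orthogonal to \(Z_N\). They all lie in \(\bigcup_jA_j\), because \(Z_N\cdot F=-1\). Within \(A_j\), they are exactly the curves contracted by \(X_j\to\widehat{V}_{\lambda_j}\). Moreover, \(Z_N\) and the fundamental cycle of \(X_j\) restrict to the same divisor on \(U_j\).

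Let \(D_j\) be the image of \(A_j\) in \(\widehat{W}\). The curves \(D_j\) are compact and disjoint. A normal contraction is determined by the contracted curves, so a neighborhood of \(D_j\) in \(\widehat{W}\) is isomorphic to a neighborhood of the image of \(A_j\) in \(\widehat{V}_{\lambda_j}\). This isomorphism respects the exceptional divisors of the two blow-ups, since they are the pushforwards of the fundamental cycles.

Outside \(\bigcup_jD_j\), the surface \(\widehat{W}\) is smooth. There its exceptional divisor is the smooth curve \(F\), with coefficient one. The corresponding statement holds in each \(\widehat{V}_{\lambda_j}\). Thus all singular points of these blow-ups, and the supports of their sheaves \(\mathcal{T}\), lie in the neighborhoods just identified. Proposition~\ref{glu:local} gives
\[
c(W)=\sum_{j=1}^Nc(V_{\lambda_j}),\qquad
\sum_{p\in\widehat{W}}\dim T^2_{(\widehat{W},p)}=\sum_{j=1}^N\ \sum_{p\in\widehat{V}_{\lambda_j}}\dim T^2_{(\widehat{V}_{\lambda_j},p)}.
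\]
The multiplicities of \(W\) and \(V_{\lambda_j}\) are \(11N+1\) and \(12\). Applying \eqref{fnd:one-step} to these singularities proves \eqref{eq:additive}.

By Theorem~\ref{thm:jump}, there is a cross-ratio \(\lambda'\) with \(\dim T^2_{V_{\lambda'}}<\dim T^2_{V_{2/3}}\). For \(0\leq m\leq N\), choose \(m\) of the \(\lambda_j\) equal to \(2/3\) and the others equal to \(\lambda'\). Formula~\eqref{eq:additive} gives \(N+1\) distinct values of \(\dim T^2_W\). Since \(\dim T^2_W-\kappa(W)\) is determined by \(\Gamma_N\), the values of \(\kappa(W)\) are also distinct.
\end{proof}

\subsection{Comparison with the known formulas}

The fundamental cycle of \(\Gamma_1\) has coefficient six on a curve of self-intersection \(-3\). It is therefore neither reduced nor almost reduced, and the formulas of de Jong and van Straten~\cite{dJvS}, de Jong~\cite{dJ}, and Gustavsen~\cite{Gustavsen} do not apply to it. Theorem~\ref{thm:jump} shows that no formula in terms of the graph extends them to all rational singularities. Together with the theorem of Stevens~\cite{Stevens}, it shows that for \(i\geq2\), the dimension of \(T^i\) is determined by the graph for all rational surface singularities if and only if \(i\geq3\).

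Four arms are necessary for a weighted homogeneous example, since a rational star-shaped graph with at most three arms has only one weighted homogeneous realization. We have not determined the least multiplicity of an example, or whether graded pieces of degree other than \(-10\) jump at further cross-ratios. The proof does not use the equality \(r(V)=\dim T^2_V\), whose validity for all rational singularities is left open by Stevens~\cite{Stevens}.

\end{document}
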